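\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bv}{\mathbf v}

\title{A third bite takes $R(3,k)$ to the random graph threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct triangle-free graphs whose independence number matches, up to a power-saving error, the threshold at which the independence number of the random graph equals its degree. As a consequence,
\[
R(3,k)\ge (1-k^{-c})\frac{k^2}{2W(ek/2)}=\frac{k^2}{2\log k-2\log\log k+2-2\log 2+o(1)},
\]
where $W$ is the Lambert function and $c>0$ is an absolute constant. This sharpens the bound $(\frac12+o(1))k^2/\log k$ of Hefty, Horn, King and Pfender to the full asymptotic expansion predicted by the random graph. The leading constant is unchanged. Lowering the denominator by any further fixed amount would require triangle-free graphs with smaller independence number than a random graph of the same density. The construction overlays three random blow-ups, arranged so that no triangle can use all three.
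\end{abstract}

\section{Introduction}

The Ramsey number $R(3,k)$ is the smallest $n$ for which every triangle-free graph on $n$ vertices has an independent set of size $k$. Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} proved that $R(3,k)=O(k^2/\log k)$, Shearer~\cite{Shearer} sharpened this to $(1+o(1))k^2/\log k$, and Kim~\cite{Kim} gave a lower bound of the same order. The constant in the lower bound was raised to $\frac14$ by Bohman and Keevash~\cite{BK} and by Fiz Pontiveros, Griffiths and Morris~\cite{FGM}. It was then raised to $\frac13$ by Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS}, who also proposed its true value.

\begin{conjecture}[\cite{CJMS}]\label{conj}
$R(3,k)=\left(\frac12+o(1)\right)k^2/\log k$.
\end{conjecture}

Hefty, Horn, King and Pfender~\cite{HHKP} proved the lower bound in this conjecture by overlaying two blow-ups of random graphs. To our knowledge theirs is the best bound in the literature; see~\cite{short,Morris} for recent accounts.

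The reasoning behind Conjecture~\ref{conj} predicts much more than a constant. A triangle-free graph with no independent $k$-set has all degrees below $k$, so one compares it with $G(n,k/n)$. The expected number of independent $k$-sets in this random graph is roughly $(en/k)^k\exp(-k^3/2n)$, and this expression equals $1$ at
\[
n_*(k)=\frac{k^2}{2W(ek/2)}.
\]
Here $W$ is the Lambert function, defined by $W(x)e^{W(x)}=x$ for $x\ge0$. We show that triangle-free graphs reach this threshold.

\begin{theorem}\label{thm:ramsey}
There is an absolute constant $c>0$ such that, for all sufficiently large $k$,
\[
R(3,k)\ge(1-k^{-c})\frac{k^2}{2W(ek/2)}.
\]
In particular,
\[
R(3,k)\ge\frac{k^2}{2\log k-2\log\log k+2-2\log2+O(\log\log k/\log k)}.
\]
\end{theorem}

Since the relative error is a power of $k$, the second bound remains true when the expansion of $W$ is continued to any number of terms. We prove the theorem in the following form.

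\begin{theorem}\label{thm:alpha}
There is an absolute constant $c>0$ such that, for all sufficiently large $n$, some triangle-free graph $G$ on $n$ vertices satisfies
\[
\alpha(G)\le(1+n^{-c})\sqrt{nW(e^2n)}=\sqrt{n\big(\log n-\log\log n+2+o(1)\big)}.
\]
\end{theorem}

To deduce Theorem~\ref{thm:ramsey}, write $k_*(n)=\sqrt{nW(e^2n)}$. This is the inverse function of $n_*$, and $k_*(\theta n)\le\sqrt\theta\,k_*(n)$ for $0<\theta\le1$. For $n=\lfloor(1-k^{-c})n_*(k)\rfloor$ we have $n^{-c}=o(k^{-c})$. Hence Theorem~\ref{thm:alpha} gives $\alpha(G)\le(1+n^{-c})(1-k^{-c})^{1/2}k<k$, and $R(3,k)>n$.

Frieze~\cite{Frieze} proved that if $d\to\infty$ and $d=o(n)$, then with high probability
\[
\alpha\big(G(n,d/n)\big)=\frac{2n}{d}\big(\log d-\log\log d+1-\log2+o(1)\big).
\]
So for fixed $\eta>0$ and $n=\lceil k^2/(2W(ek/2)-\eta)\rceil$, even $G(n,k/n)$ has an independent set of size $k$ with high probability. In this sense Theorem~\ref{thm:ramsey} is the limit for constructions that imitate the random graph. We neither prove nor disprove Conjecture~\ref{conj}.

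Our starting point is the construction of~\cite{HHKP}, which builds on the blow-up used in~\cite{CJMS} and is related to the overlays of Alon and R\"odl~\cite{AR}. We also borrow from~\cite{HHKP} the plan of analysing a set through its projections and its closed pairs. Fibers of equal size appear in~\cite{CJMPS}, and the rule of deleting every closed pair appears in~\cite{ACM}. The new ingredients are a third, bipartite, blow-up and a stability argument that makes use of the room it creates.

\section{The Construction of $G$}\label{sec:construction}

We begin with an informal explanation of why a third blow-up helps. Nothing in the proof depends on it.

Let $p$ be the edge density. Each vertex of a typical $k$-set contributes about $w=\log(en/k)$ to the logarithm of the number of such sets. At the threshold, keeping a further vertex non-adjacent to the set costs about $pk=2w$ in the logarithm of the probability. Now suppose that the graph is a union of blow-ups, one for each color, and that a vertex is placed in a fiber which the set already meets. This vertex loses almost all of its contribution $w$. In exchange it saves the share of the cost $2w$ that belongs to the color of that fiber. With two colors of equal weight the loss and the saving cancel to first order. This does not affect the leading constant, but it leaves no margin for the lower-order terms. We would like every color to carry strictly less than half of the edges.

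The obstacle to using three colors is rainbow triangles. A triangle with two edges of one color is cheap to destroy, because few pairs of a blow-up have a common neighbor. Rainbow triangles do not have this feature, and in a plain overlay of three blow-ups each edge would lie in order $\log n$ of them. We exclude them with the simplest of Gallai's colorings~\cite{Gallai}: split the vertices into two halves, use red and blue inside the halves, and use green between them. The three colors will carry $\frac38$, $\frac38$ and $\frac14$ of the edges.

We now fix the parameters. Let $0<\delta\le\frac1{100}$ be a small absolute constant, to be chosen at the end, and let $n$ be large. We may assume that $n=2ms$ for integers $m$ and $s=(1+o(1))n^\delta$. Indeed, we can add fewer than $2s$ vertices and delete them afterwards, which changes $k_*(n)$ by a factor $1+O(s/n)$. Put
\[
w=\tfrac12W(e^2n),\qquad \eps=s^{-1/20},\qquad k=\lceil(1+2\eps)k_*(n)\rceil,\qquad p=\frac{2(1+\eps)w}{k},\qquad\lambda=\log^2n.
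\]
Since $k_*(n)^2=2wn$ and $e^w=en/k_*(n)$, we have
\begin{equation}\label{eq:par}
pn\le(1-2\eps)k,\qquad \tfrac12e^w\le\frac{en}{k}\le e^w,\qquad mp^2=O\Big(\frac{\log n}{s}\Big),\qquad \log s=O(\delta w).
\end{equation}
Logarithms are natural. Constants implied by $O(\cdot)$ are absolute, and in particular do not depend on $\delta$. All $o(\cdot)$ terms are uniform over the sets and parameters under discussion.

The colors green, red and blue are numbered $0,1,2$, and have weights
\[
\kappa_0=\tfrac12,\qquad\kappa_1=\kappa_2=\tfrac34.
\]
All of the random choices below are independent.

\begin{enumerate}
\item Split $V(G)$ into two \emph{sides} $V_1,V_2$ of size $n/2$. For $\ell\in\{0,1,2\}$ and $i\in\{1,2\}$, take a set $U_{\ell,i}$ of $m$ \emph{labels} of color $\ell$. These six sets are disjoint.
\item For each $\ell$ and $i$, choose a uniformly random $s$-to-one map $V_i\to U_{\ell,i}$. Write $\pi_\ell(y)$ for the label of color $\ell$ given to the vertex $y$. The preimages of labels are called \emph{fibers}.
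\item A pair of labels is \emph{eligible} if it lies inside one of $U_{1,1},U_{1,2},U_{2,1},U_{2,2}$, or if it joins $U_{0,1}$ to $U_{0,2}$. Form a graph $H$ on the labels by including each eligible pair of color $\ell$ with probability $\kappa_\ell p$.
\item For a label $v$ of color $\ell$, let $N_v=\{y\in V(G):v\pi_\ell(y)\in E(H)\}$. A pair of vertices is \emph{closed by $v$} if it is contained in $N_v$.
\item Join $y$ and $z$ in $G$ if $\pi_\ell(y)\pi_\ell(z)\in E(H)$ for some $\ell$, and $yz$ is not closed by any label.
\end{enumerate}

The graph $G$ is triangle-free. A triangle inside one side has only red and blue edges, and any other triangle has two green edges. In both cases two of its edges, say $yz$ and $yz'$, have the same color $\ell$. Then $zz'$ is closed by $\pi_\ell(y)$, a contradiction.

Each $N_v$ lies in a single side. We put $U^*_{\ell,i}=U_{\ell,i}$ for $\ell\in\{1,2\}$ and $U^*_{0,i}=U_{0,3-i}$, so that $N_v\subseteq V_i$ whenever $v\in U^*_{\ell,i}$.

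\section{Controlling the edge deletions}\label{sec:deletions}

For a label $v$ and a set $F$ of labels, let $d_F(v)$ be the number of neighbors of $v$ in $F$, in the graph $H$.

\begin{lemma}\label{lem:typical}
Let $\mathcal D$ be the event that the following statements hold.
\begin{enumerate}
\item[(a)] $|N_v|\le(1-\eps)\kappa_\ell k/2$ for every label $v$ of color $\ell$.
\item[(b)] $|N_v\cap N_{v'}|\le\lambda s$ for all distinct labels $v,v'$.
\item[(c)] For every set $F$ of at most $k$ labels, $\sum_{v:\,d_F(v)>\lambda}d_F(v)\le\lambda|F|$.
\item[(d)] For all sets $F,F'$ of at most $k$ labels, at most $36mp^2|F||F'|+2\lambda k$ labels have distinct neighbors $f\in F$ and $f'\in F'$.
\end{enumerate}
Then $\P(\mathcal D)=1-o(1)$.
\end{lemma}

\begin{proof}
(a) We have $|N_v|=s\deg_H(v)$. By~\eqref{eq:par}, $\deg_H(v)$ is binomial with mean at most $(1-2\eps)\kappa_\ell k/(2s)$. By~\eqref{eq:chernoff}, the bound fails for a given $v$ with probability $\exp(-\Omega(\eps^2k/s))$.

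(b) If $v,v'$ have the same color, their codegree in $H$ is binomial with mean at most $mp^2\le1$. Otherwise, condition on a graph $H$ satisfying (a). Then $N_v$ and $N_{v'}$ either lie in different sides, or are independent uniformly random subsets of one side, of given sizes at most $k$. In the latter case their intersection is hypergeometric with mean $O(\log n)$. By~\eqref{eq:tail}, the codegree or the intersection exceeds $\lambda$ with probability $n^{-\omega(1)}$.

(c) Since $kp=O(\log n)=o(\lambda)$, the probability that for some $1\le q\le k$ a set of $2q$ labels spans at least $\lambda q/2$ edges is at most
\[
\sum_{q=1}^k n^{2q}\Big(\frac{4eqp}{\lambda}\Big)^{\lambda q/2}=o(1).
\]
Suppose that there is no such set, and let $|F|=q$. Then $\sum_{v\in B}d_F(v)<\lambda q$ whenever $|B|\le q$. It follows that $B=\{v:d_F(v)>\lambda\}$ has fewer than $q$ elements, and (c) holds.

(d) Fix $F$ and $F'$. The labels outside $F\cup F'$ have the stated property independently, each with probability at most $p^2|F||F'|$, and there are at most $6m$ of them. By~\eqref{eq:tail}, more than $36mp^2|F||F'|+\lambda k$ of them have it with probability at most $2^{-\lambda k}$. There are at most $n^{2k}$ choices of $F,F'$, and $|F\cup F'|\le\lambda k$.
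\end{proof}

Given a $k$-set $I\subseteq V(G)$, write $X_v=I\cap N_v$. Call the label $v$ \emph{heavy} if $|X_v|>k/\sqrt s$, and \emph{light} otherwise. The next lemma says that heavy labels are few, and that they force a projection of $I$ to shrink.

\begin{lemma}\label{lem:heavy}
If $\mathcal D$ holds, then every $k$-set $I$ has fewer than $3\sqrt s$ heavy labels, and for all $\ell$ and $i$,
\[
\sum_{\text{heavy }v\in U^*_{\ell,i}}|X_v|\le|I\cap V_i|-|\pi_\ell(I\cap V_i)|+O(k/\sqrt s).
\]
\end{lemma}

\begin{proof}
By (b), the sets $X_v$ of $\lceil2\sqrt s\rceil$ heavy labels would cover at least $2k-O(\lambda s^2)>k$ vertices. This proves the first claim.

Let $Y$ be the union of the sets $X_v$ appearing in the sum. By (b), $|Y|\ge\sum|X_v|-O(\lambda s^2)$. By (a), each label has degree at most $k/s$ in $H$, so $|\pi_\ell(Y)|\le3k/\sqrt s$. Finally, $|\pi_\ell(I\cap V_i)|\le|\pi_\ell(Y)|+|I\cap V_i|-|Y|$.
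\end{proof}

\begin{lemma}\label{lem:light}
If $\mathcal D$ holds, then in every $k$-set $I$ the number of pairs closed by light labels is $O(\lambda k^2/\sqrt s)$.
\end{lemma}

\begin{proof}
Fix $\ell$ and $i$, and consider the pairs closed by light labels in $U^*_{\ell,i}$. Split $I\cap V_i$ into sets $T_1,\dots,T_s$, on each of which $\pi_\ell$ is injective, and put $F_q=\pi_\ell(T_q)$. Thus $\sum_q|F_q|\le k$. At most $ks$ pairs of $I$ lie in a common fiber of color $\ell$. Take any other pair $y\in T_q$, $z\in T_{q'}$ closed by a light label $v$.

Suppose first that $d_{F_q}(v)>\lambda$. By (c) there are at most $\sum_q\lambda|F_q|\le\lambda k$ choices for $(q,v,y)$. Since $v$ is light, there are then at most $k/\sqrt s$ choices for $z$. The case $d_{F_{q'}}(v)>\lambda$ is symmetric.

In the remaining case, $v$ closes at most $\lambda^2$ pairs between $T_q$ and $T_{q'}$, and it has distinct neighbors in $F_q$ and $F_{q'}$. By (d) and~\eqref{eq:par}, the number of such pairs is at most
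\[
\lambda^2\sum_{q,q'}\big(36mp^2|F_q||F_{q'}|+2\lambda k\big)\le36\lambda^2mp^2k^2+2\lambda^3ks^2=O(k^2/\sqrt s).\qedhere
\]
\end{proof}

An edge inside $I$ may be deleted because of other edges inside $I$. The last lemma of this section shows that this dependence has little effect. Its proof combines a random splitting of the edges, used for a similar purpose in~\cite{ACM}, with a weighting like the one in~\cite[Lemma 4.1]{HHKP}.

\begin{lemma}\label{lem:self}
Let $\mathcal E$ be a set with $|\mathcal E|\le L$. Suppose that each $\sigma\in\mathcal E$ has a family of \emph{witnesses}, which are subsets of $\mathcal E\setminus\{\sigma\}$ of size at most two. For $A\subseteq\mathcal E$, let $C(A)$ be the set of elements having a witness contained in $A$. Let $\mathbf S$ contain each $\sigma$ independently with probability $p_\sigma\le p\le\frac12$. Then for $0<M\le L$,
\[
\P\big(\mathbf S\subseteq C(\mathbf S)\text{ and }|C(\mathbf S)|\le M\big)\le\exp\Big(-\sum_{\sigma\in\mathcal E}p_\sigma+4pL^{7/8}M^{1/8}\Big).
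\]
\end{lemma}

\begin{proof}
For every $S\subseteq\mathcal E$ we have $\P(\mathbf S=S)\le(2p)^{|S|}\exp(-\sum p_\sigma)$.

Suppose that $S\subseteq C(S)$ and $|C(S)|\le M$. If $A_0$ is a uniformly random subset of $S$, then each element of $S$ belongs to $B=(S\setminus A_0)\cap C(A_0)$ with probability at least $\frac18$. Fix an outcome with $|B|\ge|S|/8$, and put $A=S\setminus B$. Since $C$ is monotone,
\[
B\subseteq C(A),\qquad|C(A)|\le M,\qquad|A|\le7|B|.
\]
Let $\theta=(L/M)^{1/8}\ge1$, so that $\theta^{7|B|-|A|}\ge1$. The sum of $(2p)^{|S|}$ over all such $S$ is therefore at most
\[
\sum_{A:\,|C(A)|\le M}\Big(\frac{2p}{\theta}\Big)^{|A|}\sum_{B\subseteq C(A)}(2p\theta^7)^{|B|}\le\exp\Big(\frac{2pL}{\theta}+2p\theta^7M\Big)=\exp\big(4pL^{7/8}M^{1/8}\big).\qedhere
\]
\end{proof}

\section{Independent sets in $G$ and the proof of Theorem~\ref{thm:alpha}}\label{sec:independence}

We sort the $k$-sets according to a bounded number of statistics. An \emph{anchor} is a six-tuple $\bv=(v_{\ell,i})$ of labels with $v_{\ell,i}\in U^*_{\ell,i}$. Given an anchor and a $k$-set $I$, we measure sizes in units of $k/2$ and define
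\[
x_i=\frac{|I\cap V_i|}{k/2},\qquad u_{\ell,i}=\frac{|I\cap N_{v_{\ell,i}}|}{k/2},\qquad a_{\ell,i}=\frac{|\pi_\ell((I\cap V_i)\setminus N_{v_{\ell,i}})|}{k/2},\qquad b_{\ell,i}=x_i-u_{\ell,i}-a_{\ell,i}.
\]
Thus $b_{\ell,i}$ counts repeated labels of color $\ell$ outside $N_{v_{\ell,i}}$. The vector $\xi=(x_i,u_{\ell,i},b_{\ell,i})$ is the \emph{profile} of $I$ with respect to $\bv$. Let $\mathcal F_\bv$ be the information consisting of the maps $\pi_\ell$ and the edges of $H$ at the six labels of $\bv$. It determines the profile of every set.

When $\mathcal D$ holds, all profiles lie in the polytope $\mathcal P$ defined by
\[
x_1+x_2=2,\qquad 0\le u_{\ell,i}\le\kappa_\ell,\qquad b_{\ell,i}\ge0,\qquad u_{\ell,i}+b_{\ell,i}\le x_i.
\]
For $\xi\in\mathcal P$, put $t_{\ell,i}=u_{\ell,i}+b_{\ell,i}=x_i-a_{\ell,i}$, and define
\[
h_i=x_i-\sum_\ell t_{\ell,i},\qquad h=h_1+h_2,\qquad\tau=\max(-h_1,0)+\max(-h_2,0),
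\]
\[
Q=\frac12a_{0,1}a_{0,2}+\frac38\sum_{i=1}^2\big(a_{1,i}^2+a_{2,i}^2-2t_{0,i}u_{0,i}-t_{1,i}u_{1,i}-t_{2,i}u_{2,i}\big).
\]
In units of $kw/2$, the quantity $h$ will bound the logarithm of the number of sets with profile $\xi$, and $Q$ will be the cost of making one of them independent.

These two quantities agree for a typical set, and also for a vertex neighborhood. To obtain a power saving, we must show that the main errors are proportional to the distance from these cases. Let
\[
D_0=2-h=\sum_{\ell,i}t_{\ell,i},\qquad D_1=2-u_{1,1}-u_{2,1}-u_{0,2},\qquad D_2=2-u_{1,2}-u_{2,2}-u_{0,1},
\]
and put $D=\min(D_0,D_1,D_2)$. Note that $0\le D\le2$ on $\mathcal P$.

\begin{lemma}\label{lem:prob}
Fix an anchor $\bv$ and condition on $\mathcal F_\bv$. Let $I$ be a $k$-set with profile $\xi\in\mathcal P$. Let $\mathcal B_{I,\bv}$ be the event that $\mathcal D$ holds, that $I$ is independent in $G$, and that each $v_{\ell,i}$ maximizes $|X_v|$ over $v\in U^*_{\ell,i}$. Then
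\[
\P(\mathcal B_{I,\bv}\mid\mathcal F_\bv)\le\exp\Big(-\frac{kw}2\big((1+\eps)Q-o(\eps)\big)\Big).
\]
\end{lemma}

\begin{proof}
Choose $A_{\ell,i}\subseteq(I\cap V_i)\setminus N_{v_{\ell,i}}$ of size $a_{\ell,i}k/2$ on which $\pi_\ell$ is injective. A \emph{test pair} is an eligible pair $\sigma=\pi_\ell(y)\pi_\ell(z)$ with $y,z\in A_{\ell,1}\cup A_{\ell,2}$, and $yz$ is its \emph{representative}. We write $p_\sigma=\kappa_\ell p$. A pair of vertices represents at most two test pairs, so there are at most $k^2$ test pairs.

By Lemma~\ref{lem:heavy}, on $\mathcal B_{I,\bv}$ there are at most $n^{3\sqrt s}=\exp(o(\eps kw))$ possibilities for the set of heavy labels. It therefore suffices to fix such a set $K$, and to bound the probability that $\mathcal B_{I,\bv}$ holds and $K$ is the set of heavy labels. Reveal the edges of $H$ at $K$. We may assume that what has been revealed is consistent with this event. In particular, the sets $X_v$ with $v\in K$ satisfy the conclusion of Lemma~\ref{lem:heavy}.

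Discard the $O(k\sqrt s)$ test pairs that contain a label of $K$ or of $\bv$. Also discard those whose representative is closed by a label of $K$. Let $\mathcal E$ be the set of test pairs that remain. None of them has been revealed.

We count the test pairs discarded in the second step. The representative of a green test pair meets both sides, so it is never closed. Consider the red test pairs in side $i$. For a red label $v\in K$, the set $N_v$ contains at most $k/s$ vertices of $A_{1,i}$, so these labels account for $O(k^2/s^{3/2})$ pairs. For $\ell\in\{0,2\}$, the labels in $K\cap U^*_{\ell,i}$ close at most
\[
\frac12\sum_{v\in K\cap U^*_{\ell,i}}|X_v|^2\le\frac{u_{\ell,i}k}{4}\sum_{v\in K\cap U^*_{\ell,i}}|X_v|\le\Big(\frac k2\Big)^2\frac{t_{\ell,i}u_{\ell,i}}2+O(k^2/\sqrt s)
\]
pairs. Here we used the maximality of $v_{\ell,i}$, Lemma~\ref{lem:heavy}, and the bound $|\pi_\ell(I\cap V_i)|\ge a_{\ell,i}k/2$. Blue test pairs are treated symmetrically. Summing over the colors gives
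\begin{equation}\label{eq:mass}
\sum_{\sigma\in\mathcal E}p_\sigma\ge p\Big(\frac k2\Big)^2\big(Q-O(s^{-1/2})\big)=\frac{kw}2\big((1+\eps)Q-o(\eps)\big).
\end{equation}

Now reveal all of $H$ outside $\mathcal E$, and let $\mathbf S=E(H)\cap\mathcal E$. Let $\sigma\in\mathcal E$ have representative $yz$. A label $v\notin K$ of color $\ell$ closes $yz$ exactly when $v\pi_\ell(y)$ and $v\pi_\ell(z)$ are edges of $H$. Whenever this is still possible, declare the set of those of these pairs which lie in $\mathcal E$ to be a witness for $\sigma$. This witness does not contain $\sigma$, since otherwise $v$ would equal $\pi_\ell(y)$ or $\pi_\ell(z)$, and $H$ has no loops.

In the notation of Lemma~\ref{lem:self}, $C(\mathbf S)$ consists of the members of $\mathcal E$ whose representative is closed by a label outside $K$. If $I$ is independent, then $\mathbf S\subseteq C(\mathbf S)$. If $\mathcal D$ holds and $K$ is the set of heavy labels, then $|C(\mathbf S)|=O(\lambda k^2/\sqrt s)$ by Lemma~\ref{lem:light}. We apply Lemma~\ref{lem:self} with $L=k^2$. Its error term is $O(pk^2\lambda^{1/8}s^{-1/16})=o(\eps kw)$, so~\eqref{eq:mass} completes the proof.
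\end{proof}

Next we count the sets with a given profile.

\begin{lemma}\label{lem:count}
If $\delta$ is small enough, then with probability $1-o(1)$ the following holds for every anchor $\bv$. If $\xi\in\mathcal P$ is the profile of some $k$-set, then $\tau\le O(\delta D)+o(\eps)$, and the number of $k$-sets with profile $\xi$ is at most
\[
\exp\Big(\frac{kw}2\big(h+O(\delta D)+o(\eps)\big)\Big).
\]
\end{lemma}

\begin{proof}
Write $\phi(y)=y\log(1/y)$, with $\phi(0)=0$, and put
\[
j_i=\max\Big(x_i-\sum_\ell u_{\ell,i},\,0\Big),\qquad\beta=\sum_{\ell,i}\big(b_{\ell,i}+\min(u_{\ell,i},\kappa_\ell-u_{\ell,i})\big).
\]
Fix $\bv$, $\xi$ and $i$. Let $Z_i$ be the number of subsets $S\subseteq V_i$ whose statistics $x_i,u_{\ell,i},b_{\ell,i}$ are those prescribed by $\xi$. Condition on the edges of $H$ at $\bv$ and on the three sets $N_\ell=N_{v_{\ell,i}}$, and suppose that these sets satisfy (a) and (b) of Lemma~\ref{lem:typical}. By (b), we have $Z_i=0$ unless
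\begin{equation}\label{eq:overlap}
x_i-\sum_\ell u_{\ell,i}\ge-O(\lambda s/k).
\end{equation}

To choose a set $S$ with the right values of $x_i$ and $u_{\ell,i}$, first choose its intersections with $N_0,N_1,N_2$, and then its remaining $j_ik/2+O(\lambda s)$ vertices. By (a),~\eqref{eq:binom} and the symmetry of binomial coefficients, the number of choices for $S\cap N_\ell$ is at most
\[
s^{\min(u_{\ell,i},\,\kappa_\ell-u_{\ell,i})k/2}\,e^{k/s}.
\]
By~\eqref{eq:par}, the number of choices for the remaining vertices is at most
\[
n^{O(\lambda s)}\binom{n/2}{j_ik/2}\le\exp\Big(\frac k2\big(j_iw+\phi(j_i)\big)+O(\lambda s\log n)\Big).
\]

Under our conditioning, the restrictions of the maps $\pi_\ell$ to the sets $V_i\setminus N_\ell$ are independent, and each is a uniformly random $s$-to-one map onto the remaining labels. Reveal the labels of $S\setminus N_\ell$ one at a time. Given the past, each repeats an earlier label with probability at most $ks/(n/2-2k)\le18se^{-w}$. By~\eqref{eq:binom}, the probability of $b_{\ell,i}k/2$ repeats is at most
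\[
\binom{k}{b_{\ell,i}k/2}(18se^{-w})^{b_{\ell,i}k/2}\le(18s^2e^{-w})^{b_{\ell,i}k/2}e^{k/s}.
\]

The product of these estimates bounds the conditional expectation of $Z_i$. By~\eqref{eq:overlap}, $j_i-\sum_\ell b_{\ell,i}=h_i+o(\eps)$, and we recall that $\log s=O(\delta w)$. There are at most $n^{14}$ relevant triples $(\bv,\xi,i)$. So Markov's inequality, with a factor $n^{20}$, and Lemma~\ref{lem:typical} show that with probability $1-o(1)$ the event $\mathcal D$ holds and all of these triples satisfy
\begin{equation}\label{eq:side}
Z_i\le\exp\Big(\frac{kw}2\Big(h_i+\frac{\phi(j_i)}w+O(\delta\beta)+o(\eps)\Big)\Big).
\end{equation}
Assume this, and let $\xi$ be the profile of some $k$-set, so that $Z_1,Z_2\ge1$. It remains to compare the error terms with $D$.

First, $\beta\le2D+\tau$. Indeed, $\beta\le D_0$ is immediate. For $D_1$, the three terms $\kappa_\ell-u_{\ell,i}$ with $(\ell,i)=(1,1),(2,1),(0,2)$ sum to $D_1$. The other three $u_{\ell,i}$, together with all of the $b_{\ell,i}$, sum to $D_1-h\le D_1+\tau$. The case of $D_2$ is symmetric.

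Second, suppose that $h_i<0$. Then $j_i\le\sum_\ell b_{\ell,i}\le\beta$, so $\phi(j_i)/w\le O(\delta\beta)+o(\eps)$ by~\eqref{eq:phi}. Since $Z_i\ge1$,~\eqref{eq:side} gives $-h_i\le O(\delta\beta)+o(\eps)$. Hence $\tau\le O(\delta(D+\tau))+o(\eps)$. For small $\delta$ this yields
\[
\tau\le O(\delta D)+o(\eps)\qquad\text{and}\qquad\beta\le O(D)+o(\eps).
\]

Third, $(\phi(j_1)+\phi(j_2))/w\le O(\delta D)+o(\eps)$. If $D=D_0$, this follows from $\phi(j_1)+\phi(j_2)\le2-j_1-j_2\le D_0$ and $w\to\infty$. Otherwise~\eqref{eq:overlap} gives $j_1+j_2\le D+o(\eps)$, and we use the second bound in~\eqref{eq:phi}.

The number of $k$-sets with profile $\xi$ is $Z_1Z_2$, so the lemma follows from~\eqref{eq:side}.
\end{proof}

The following inequality is where the third color is used. It says that $Q-h$ grows at least linearly with $D$.

\begin{lemma}\label{lem:stability}
There is an absolute constant $\gamma>0$ such that $Q-h\ge\gamma D-O(\tau)$ for all $\xi\in\mathcal P$.
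\end{lemma}

\begin{proof}
If $h_i<0$, decrease the variables $u_{\ell,i},b_{\ell,i}$ by a total of $-h_i$. This keeps us in $\mathcal P$, and it changes $Q$, $h$ and $D$ by $O(\tau)$. We may therefore restrict attention to the compact set $\mathcal P^+\subseteq\mathcal P$ on which $h_1,h_2\ge0$.

Write $g_i=t_{0,i}$, $r_i=t_{1,i}+t_{2,i}$ and $\Delta=h_1-h_2$, so that
\begin{equation}\label{eq:sum}
h+g_1+g_2+r_1+r_2=2.
\end{equation}
We have $a_{0,i}=h_i+r_i$, $a_{1,i}=h_i+g_i+t_{2,i}$, $a_{2,i}=h_i+g_i+t_{1,i}$ and $u_{\ell,i}=t_{\ell,i}-b_{\ell,i}$. Substituting these into $Q$ gives
\[
4Q=2(h_1+r_1)(h_2+r_2)+\sum_i\Big(3h_i^2+6h_ig_i+3(h_i+g_i)r_i+3g_ib_{0,i}+\tfrac32(t_{1,i}b_{1,i}+t_{2,i}b_{2,i})\Big).
\]
By~\eqref{eq:sum}, $4h=2h(h+g_1+g_2+r_1+r_2)$. Subtracting, we obtain
\[
4(Q-h)=\Psi+3\Delta(g_1-g_2),
\]
where
\begin{align*}
\Psi={}&\Delta^2+h(g_1+g_2)+h_1r_1+h_2r_2+3g_1r_1+3g_2r_2+2r_1r_2\\
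&+\sum_i\Big(3g_ib_{0,i}+\tfrac32(t_{1,i}b_{1,i}+t_{2,i}b_{2,i})\Big)
\end{align*}
is a sum of nonnegative terms.

We first show that $\Psi\le100(Q-h)$. By symmetry assume that $\Delta\ge0$, and write $g=g_2$. Since $h_1\ge\Delta$ and $b_{0,2}\ge\max(g-\frac12,0)$,
\begin{equation}\label{eq:lower}
4(Q-h)\ge\Delta^2-3\Delta g+hg+\Delta(g_1+r_1)+gr_2+3g\max(g-\tfrac12,0).
\end{equation}
Suppose that $\Delta\ge g$. Then $g\le\Delta\le h\le2-g$, so $g\le1$. By~\eqref{eq:sum} and the inequality $\Delta^2-3\Delta g\ge-\frac94g^2$, the right side of~\eqref{eq:lower} is at least
\[
-\tfrac94g^2+g(2-g)+3g(g-\tfrac12)=\tfrac14g(2-g)\ge\tfrac14g.
\]
Suppose instead that $\Delta\le g$. Then $hg\ge\Delta g+\Delta(h-\Delta)$, and the right side of~\eqref{eq:lower} is at least
\[
\Delta\big(\Delta-3g+g+h-\Delta+g_1+r_1+r_2+3g-\tfrac32\big)=\tfrac12\Delta,
\]
again by~\eqref{eq:sum}. In both cases $\min(\Delta,g)\le16(Q-h)$. As $\Delta,g\le2$, it follows that
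\[
\Psi\le4(Q-h)+3\Delta g\le4(Q-h)+6\min(\Delta,g)\le100(Q-h).
\]

It remains to show that $\Psi\ge\gamma'D$ on $\mathcal P^+$ for some $\gamma'>0$. Consider a zero of $\Psi$. If $h>0$, then $h_1=h_2>0$, so all $g_i$ and $r_i$ vanish. This is the point $\xi_0$ with $h_1=h_2=1$.

If $h=0$, then all $b_{\ell,i}$ vanish, because $t_{\ell,i}b_{\ell,i}\ge b_{\ell,i}^2$. Hence $g_i\le\frac12$ and $r_i\le\frac32$, and by~\eqref{eq:sum} some $r_i$ is positive. If $r_1>0$, then $g_1=r_2=0$, and~\eqref{eq:sum} forces $u_{1,1}=u_{2,1}=\frac34$ and $u_{0,2}=\frac12$. Call this point $\xi_1$. If $r_2>0$, we get its mirror image $\xi_2$.

Near $\xi_0$ we have $h_1,h_2\ge\frac12$, and so $\Psi\ge D_0/2$. Near $\xi_1$ we have $g_2,t_{1,1},t_{2,1}\ge\frac13$, and so
\[
\Psi\ge\tfrac13\big(h+g_1+r_2+b_{0,2}+b_{1,1}+b_{2,1}\big)=\tfrac13D_1.
\]
Likewise $\Psi\ge D_2/3$ near $\xi_2$. Outside open neighborhoods of these three points, $\Psi$ is bounded below by a positive constant by compactness, while $D\le2$.
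\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Suppose that $\mathcal D$ holds and that $I$ is an independent $k$-set. Choosing each $v_{\ell,i}$ to maximize $|X_v|$ gives an anchor $\bv$ for which $\mathcal B_{I,\bv}$ holds. By Lemma~\ref{lem:typical}(a), the corresponding profile satisfies $u_{\ell,i}\le(1-\eps)\kappa_\ell$, and therefore
\begin{equation}\label{eq:gap}
D_1,D_2\ge2\eps.
\end{equation}

Fix an anchor $\bv$ and a profile $\xi\in\mathcal P$ satisfying~\eqref{eq:gap}. Whether the conclusion of Lemma~\ref{lem:count} holds for $\bv$ is determined by $\mathcal F_\bv$. Condition on an outcome of $\mathcal F_\bv$ for which it holds and for which some $k$-set has profile $\xi$. By Lemmas~\ref{lem:prob} and~\ref{lem:count}, the probability that $\mathcal B_{I,\bv}$ holds for some $I$ with profile $\xi$ is at most $\exp(\Phi kw/2)$, where
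\[
\Phi=h-(1+\eps)Q+O(\delta D)+o(\eps).
\]
Lemma~\ref{lem:stability} and the bound on $\tau$ in Lemma~\ref{lem:count} give
\[
\Phi\le-\eps h-\gamma D+O(\delta D)+o(\eps)\le-\eps h-\tfrac12\gamma D+o(\eps),
\]
once $\delta$ is chosen small enough in terms of the absolute constants involved.

If $D<2\eps$, then $D=D_0$ by~\eqref{eq:gap}. Hence $h>1$ and $\Phi\le-\eps+o(\eps)$. If $D\ge2\eps$, then $-\eps h\le\eps\tau\le O(\eps D)+o(\eps)$, and so $\Phi\le-\gamma\eps/2$ for large $n$. In both cases $\Phi\le-\Omega(\eps)$.

There are $n^{O(1)}$ anchors and profiles. Adding the failure probabilities in Lemmas~\ref{lem:typical} and~\ref{lem:count}, we conclude that
\[
\P(\alpha(G)\ge k)\le o(1)+n^{O(1)}\exp(-\Omega(\eps kw))=o(1).
\]
Thus with high probability the triangle-free graph $G$ has $\alpha(G)\le k-1\le(1+2\eps)k_*(n)$. Since $\eps=(1+o(1))n^{-\delta/20}$, the theorem holds with $c=\delta/21$.
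\end{proof}

\section{Conclusion}

Up to a factor $1+k^{-c}$, requiring a graph to be triangle-free costs nothing compared with the random graph of the largest permitted degree. Lemma~\ref{lem:stability} explains why. The only profiles with no slack are those of a typical set and of a vertex neighborhood, and these are exactly the two constraints that define $n_*(k)$. We have made no attempt to optimize $c$.

The factor of two between Theorem~\ref{thm:ramsey} and Shearer's upper bound remains. A natural strengthening of Conjecture~\ref{conj} is that
\[
R(3,k)=\frac{k^2}{2\log k-2\log\log k+2-2\log2+o(1)}.
\]
Theorem~\ref{thm:ramsey} is the lower bound in this formula. A counterexample would need a triangle-free graph of large average degree $d$ whose independence number is smaller than that of $G(n,d/n)$ by $\Omega(n/d)$. We do not know whether such graphs exist.

\begin{thebibliography}{99}
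\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.
\bibitem{AR} N. Alon and V. R\"odl, Sharp bounds for some multicolor Ramsey numbers, \emph{Combinatorica} 25 (2005), 125--141.
\bibitem{ACM} B. Andrades, M. Campos and R. Morris, On the multicolour Ramsey numbers $R(3,3,k)$, arXiv:2609.28455.
\bibitem{BK} T. Bohman and P. Keevash, Dynamic concentration of the triangle-free process, \emph{Random Structures Algorithms} 58 (2021), 221--293.
\bibitem{CJMPS} M. Campos, M. Jenssen, M. Michelen, F. Pfender and J. Sahasrabudhe, A polynomial improvement for the odd cycle-complete Ramsey numbers, arXiv:2511.10641.
\bibitem{CJMS} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, A new lower bound for the Ramsey numbers $R(3,k)$, arXiv:2505.13371.
\bibitem{FGM} G. Fiz Pontiveros, S. Griffiths and R. Morris, The triangle-free process and the Ramsey number $R(3,k)$, \emph{Mem. Amer. Math. Soc.} 263 (2020), no.~1274.
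\bibitem{Frieze} A. M. Frieze, On the independence number of random graphs, \emph{Discrete Math.} 81 (1990), 171--175.
\bibitem{Gallai} T. Gallai, Transitiv orientierbare Graphen, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.
\bibitem{short} S. Harris, Z. Hefty, P. Horn, D. King and F. Pfender, A short proof that $R(3,k)=\Theta(k^2/\log k)$, arXiv:2609.01782.
\bibitem{HHKP} Z. Hefty, P. Horn, D. King and F. Pfender, Improving $R(3,k)$ in just two bites, arXiv preprint, 2025.
\bibitem{Kim} J. H. Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, \emph{Random Structures Algorithms} 7 (1995), 173--207.
\bibitem{Morris} R. Morris, Some recent results in Ramsey theory, arXiv:2601.05221.
\bibitem{Shearer} J. B. Shearer, A note on the independence number of triangle-free graphs, \emph{Discrete Math.} 46 (1983), 83--87.
\end{thebibliography}

\appendix
\section{Inequalities}

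Let $X$ be a sum of independent indicator variables with $\E X\le\mu$. Chernoff's inequality states that, for $0<\eta\le1$,
\begin{equation}\label{eq:chernoff}
\P\big(X\ge(1+\eta)\mu\big)\le\exp(-\eta^2\mu/3).
\end{equation}
For such an $X$, or for a hypergeometric variable with mean at most $\mu$, we also have
\begin{equation}\label{eq:tail}
\P(X\ge y)\le(e\mu/y)^y\qquad\text{for }y\ge\mu.
\end{equation}
The right side is at most $2^{-y}$ when $y\ge6\mu$.

For integers $0\le y\le N\le k$, the binomial theorem gives
\begin{equation}\label{eq:binom}
\binom Ny\le s^y(1+1/s)^N\le s^ye^{k/s}.
\end{equation}
Finally, the function $\phi(y)=y\log(1/y)$ satisfies
\begin{equation}\label{eq:phi}
\phi(y)\le1-y\qquad\text{and}\qquad\phi(y)\le y\log s+1/s\qquad\text{for }y\ge0.
\end{equation}
The second bound follows by applying the first to $sy$.

\end{document}
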